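\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Frames for piecewise analytic functions with compact support]
{Frames for piecewise analytic functions with compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gabor systems $\cG(g;\alpha,\beta)$ for a piecewise analytic function $g$ supported on $[a,b]$, in the region $\alpha<b-a$, $\alpha\beta<1$. If $g$ is continuous and has no zeros in $(a,b)$, we show that the system is a frame outside an explicit countable family of curves. In particular, every B-spline gives a frame at almost every point of this region. For a class of windows which contains the analytic windows of Belov and Kulikov, as well as $\exp(\frac1{x^2-1})\chi_{(-1,1)}(x)$, all exceptions lie on a locally finite family of rational hyperbolas. Finally, multiplication by almost any complex Gaussian removes all exceptions. This gives $C^\infty$ compactly supported windows whose frame set is the whole region.
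\end{abstract}

\maketitle

\section{Introduction}

Let $g\in L^2(\R)$ and $\alpha,\beta>0$. The Gabor system
$$\cG(g;\alpha,\beta)=\{g_{m,n}\}_{m,n\in\Z},\qquad g_{m,n}(x)=e^{2\pi i\beta mx}g(x-\alpha n),$$
is a frame if $\sum_{m,n}|(h,g_{m,n})|^2$ is bounded above and below by positive multiples of $\|h\|_2^2$ on $L^2(\R)$. The pairs $(\alpha,\beta)$ with this property form the frame set $\cF(g)$. Every such pair satisfies $\alpha\beta\le1$ and
\begin{equation}\label{cover}
\essinf_{x\in\R}\ \sum_{n\in\Z}|g(x-\alpha n)|^2>0,
\end{equation}
see \cite{Gro}. If $g$ is continuous and vanishes outside a bounded interval $(a,b)$, then $\alpha\beta=1$ is ruled out by the amalgam Balian--Low theorem \cite{BHW}, and therefore
\begin{equation}\label{omega}
\cF(g)\subset\Omega:=\{(\alpha,\beta)\in(0,\infty)^2:\ \alpha<b-a,\ \alpha\beta<1\}.
\end{equation}
We are interested in how much of $\Omega$ belongs to $\cF(g)$.

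For windows with unbounded support, the frame set is now known for continuous integrable totally positive functions \cite{TP} and for the first Hermite function \cite{FP}. Irrational densities are understood for generic rational functions \cite{BKL} and for polynomial multiples of the Gaussian \cite{Lem2}. For compactly supported windows, the complete descriptions that we know of concern functions with a jump: the characteristic function of an interval \cite{DS}, the Haar function \cite{DZ} and strictly decreasing functions \cite{BK2}.

The work closest to ours is that of Belov and Kulikov \cite{BK}. They consider $g=f\chi_{(a,b)}$, where $f$ is analytic off a locally finite subset of $\Cm\setminus(a,b)$, is bounded and zero-free on $(a,b)$, and has exactly one essential singularity on some horizontal line. Their main theorem says that $\cF(g)$ contains all points of $\Omega$ with $\alpha\beta\notin\Q$. They prove the same for certain random windows. Our first result has a weaker assumption and a stronger conclusion than their main theorem. Throughout the paper $L=b-a$.

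\begin{theorem}\label{sing}
Let $f$ be bounded, real-analytic and zero-free on $(a,b)$, and put $g=f\chi_{(a,b)}$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $f$ has no meromorphic continuation to any strip $|{\rm Im}\,z|<h$, $h>0$;
\item[(ii)] $f$ extends analytically to the complement of a locally finite subset of $\Cm$, and it has an essential singularity $z_0$ such that at least one of the horizontal segments $(z_0-L,z_0)$, $(z_0,z_0+L)$ is free of essential singularities.
\end{enumerate}
Then for every compact $E\subset\Omega$ there is a number $Q$ such that $\cG(g;\alpha,\beta)$ is a frame for all $(\alpha,\beta)\in E$, except possibly those for which $\alpha\beta$ is rational with denominator at most $Q$. In particular, it is a frame at all points of $\Omega$ with $\alpha\beta\notin\Q$.
\end{theorem}

Condition (i) holds whenever $g\in C^\infty(\R)$, since then $f$ is flat at $a$. So the theorem applies to the standard bump function $\exp(\frac1{x^2-1})\chi_{(-1,1)}(x)$, whose two essential singularities lie on the same horizontal line. It also applies to $(1-x^2)^\lambda\chi_{(-1,1)}(x)$ with non-integer $\lambda>0$.

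\medskip

Many standard windows, such as B-splines, the Hann window or a truncated Gaussian, are built from entire functions, so there is no singularity to work with. Our second result does not need one. We say that a bounded function $g:\R\to\Cm$ is a \emph{piecewise analytic window} with the set of nodes
$$T=\{a=t_0<t_1<\dots<t_J=b\}$$
if $g$ vanishes outside $(a,b)$ and is real-analytic and zero-free on each interval $(t_{j-1},t_j)$. Nothing is required at the nodes, so finitely many zeros and jumps are allowed. A pair $(\alpha,\beta)$ is \emph{non-resonant} if
\begin{equation}\label{nonres}
\alpha\beta\notin\Q\qquad\text{and}\qquad t_i-t_j\notin\alpha\Z+\tfrac1\beta\Z\quad\text{for all } i\ne j.
\end{equation}
The remaining pairs lie on countably many explicit curves.

\begin{theorem}\label{main}
Let $g$ be a piecewise analytic window and let $(\alpha,\beta)\in\Omega$ be non-resonant. Then $\cG(g;\alpha,\beta)$ is a frame if and only if \eqref{cover} holds.
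\end{theorem}

If $|g|$ is bounded away from zero on compact subsets of $(a,b)$, then \eqref{cover} is automatic for $\alpha<L$. This is the case for the B-spline $B_k$, the $k$-fold convolution of $\chi_{(0,1)}$, whose nodes are $0,1,\dots,k$. The problem of finding $\cF(B_k)$ is discussed in \cite{Myst}. Earlier results for $k\ge2$ give particular frame regions (e.g.\ \cite{AFKO,CKK,GS}), obstructions \cite{GJKP,Lem1,LN}, and the answer for $B_2$ when $\frac1{\alpha\beta}$ is an integer \cite{HL,SF}. Since $\cF(B_k)$ is open for $k\ge2$ by \cite{FK}, we obtain the following statement, which appears to be new even for $k=2$.

\begin{corollary}\label{spline}
Let $k\ge2$, $\alpha<k$, $\alpha\beta<1$, $\alpha\beta\notin\Q$, and assume that none of the numbers $1,\dots,k$ belongs to $\alpha\Z+\frac1\beta\Z$. Then $\cG(B_k;\alpha,\beta)$ is a frame. In particular, $\cF(B_k)$ is an open dense subset of $\Omega$ of full measure.
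\end{corollary}

Neither half of \eqref{nonres} can be dropped. Indeed, $B_k$ gives no frame for $\beta=2,3,\dots$ and any $\alpha$ \cite{GJKP}, and it gives no frame on certain arcs of rational hyperbolas \cite{LN}. Obstructions lying on countably many curves were found earlier for the characteristic function \cite{DS} and, in a restricted range of parameters, for windows with zeros \cite{CKK}.

\medskip

The rational exceptions in Theorem \ref{sing} also do occur, even for the main example of \cite{BK}, see Remark \ref{example}. Our last result shows that all exceptions, rational and resonant, disappear at once after a small perturbation with three real parameters.

\begin{theorem}\label{full}
Let $g$ be a piecewise analytic window which is continuous on $\R$ and has no zeros in $(a,b)$. Put
$$g_{\tau,\sigma}(x)=g(x)e^{-\tau x^2+\sigma x},\qquad\tau\in\Cm,\quad\sigma\in\R.$$
Then for almost every $\tau\in\Cm$ there is an at most countable set $S_\tau\subset\R$ such that
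$$\cF(g_{\tau,\sigma})=\Omega\qquad\text{for all }\sigma\in\R\setminus S_\tau.$$
\end{theorem}

For instance, for almost all $(\tau,\sigma)$ the $C^\infty$ function
$$\exp\Big(\frac1{x^2-1}-\tau x^2+\sigma x\Big)\chi_{(-1,1)}(x)$$
gives a frame if and only if $\alpha<2$ and $\alpha\beta<1$. As far as we know, no continuous compactly supported window with equality in \eqref{omega} was known to exist.

\subsection{Strategy of the proof}
We write
$$\gamma=1/\beta,\qquad \Gamma=\alpha\Z+\gamma\Z,\qquad x_{n,m}=x-\alpha n+\gamma m .$$
As in \cite{BK}, the starting point is the criterion of Ron and Shen \cite{RS}, see also \cite[Proposition 6.3.4]{Gro}. For bounded compactly supported windows the upper frame bound is automatic, and the criterion takes the following form.

\begin{theorem}[Ron--Shen]\label{RS}
Let $g$ be bounded and compactly supported, and let $G(x)=\{g(x_{n,m})\}_{n,m\in\Z}$. Then $\cG(g;\alpha,\beta)$ is a frame if and only if there is $A>0$ such that $\|G(x)c\|_2\ge A\|c\|_2$ for almost all $x\in\R$ and all $c\in\ell^2(\Z)$.
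\end{theorem}

Taking a coordinate vector for $c$ gives the necessity of \eqref{cover}. If $\gamma\ge L$, then each row of $G(x)$ has at most one non-zero entry, the columns are orthogonal, and \eqref{cover} is also sufficient. So only the case
\begin{equation}\label{range}
0<\alpha<\gamma<L
\end{equation}
requires an argument.

The reduction to a single injective finite block of $G(x)$, which reappears with bounded gaps because of the rotation $x\mapsto x-\alpha \pmod\gamma$, is taken from \cite{BK} and goes back to \cite{BKL}. In Section \ref{sections} we prove a version of it which allows zeros of $g$. We then produce the block in three different ways.

\begin{enumerate}
\item In Theorem \ref{sing} we use the square block of \cite{BK} and, as there, the linearity of its determinant in each entry. If the determinant vanishes identically, we solve for the leftmost and the rightmost translate of $f$. The resulting recurrences continue $f$ to a whole strip.
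\item In Theorem \ref{main} we do not fix a determinant. We study instead the space of all solutions of $G(x)c=0$, with no growth restrictions. It can be recovered from any sufficiently long run of rows. Hence we can continue it analytically in $x$ across a node by avoiding the one row which contains this node. At the endpoint $a$ this forces $c_0=0$, and the vanishing then spreads to almost all $x$.
\item In Theorem \ref{full} the Gaussian factor turns the determinant into a non-zero polynomial in $e^{2\tau\alpha\gamma}$. By Sard's theorem, a typical $\tau$ leaves only countably many bad triples $(x,\alpha,\gamma)$ over the exceptional curves. A typical $\sigma$ then removes their Floquet multipliers from the unit circle.
\end{enumerate}

\section{Finite sections of the Ron--Shen matrices}\label{sections}

In this section $g$ is a piecewise analytic window and \eqref{range} holds. Following \cite{BK}, we call a pair $(n,m)$ \emph{good} if $x_{n,m}\in(a,b)$; in this case we also say that row $n$ meets column $m$. By \eqref{range}, every row and every column contains a good pair. Row $n$ meets exactly the columns $l_n\le m\le r_n$, where
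$$l_n=\Big\lfloor\frac{a-x+\alpha n}\gamma\Big\rfloor+1,\qquad r_n=\Big\lceil\frac{b-x+\alpha n}\gamma\Big\rceil-1.$$
Both sequences have increments $0$ or $1$ and tend to $\pm\infty$ as $n\to\pm\infty$.

For a non-empty finite interval of integers $I=[n_1,n_2]$, the \emph{section} $G_I(x)$ is the submatrix of $G(x)$ with rows $n\in I$ and columns $l_{n_1}\le m\le r_{n_2}$. It contains all non-zero entries of these rows. We denote the number of its rows by $|I|$ and its kernel by $K_I(x)$. By $K(x)$ we denote the space of all sequences $c\in\Cm^\Z$ with $G(x)c=0$.

Row $n$ is \emph{clean at $x$} if $x_{n,m}\notin T$ for all $m$. If all rows in $I$ are clean at some point, then near this point the numbers $l_n,r_n$, $n\in I$, are constant and $G_I(x)$ is real-analytic. A point $x$ is \emph{regular} if all rows are clean, that is, if $x$ lies outside the countable set $T+\Gamma$. At a regular point all good entries are non-zero. Finally, the matrix $G(x_{n,m})$ is obtained from $G(x)$ by shifting the row index by $n$ and the column index by $m$.

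\begin{lemma}\label{comb}
The following statements hold.
\begin{enumerate}
\item[(i)] If all good entries of $G(x)$ are non-zero and $I\subset I'$, then the restriction maps $K_{I'}(x)\to K_I(x)$ and $K(x)\to K_I(x)$ are injective.
\item[(ii)] Let $a<x\le a+\gamma$ and let $s\ge0$ be the largest integer with $x+s(\gamma-\alpha)<b$. Then $G_{[0,s]}(x)$ is the square matrix $\{g(x_{n,m})\}_{0\le n,m\le s}$, and its diagonal pairs are good.
\item[(iii)] Let $I_0$ be a finite interval of integers and let $U$ be an interval of positive length with $U+\Gamma=\R$. Then there is $N$ such that, for every $x$, each interval $I$ with $|I|\ge N$ has a subinterval $I'$ for which $G_{I'}(x)$ coincides, up to a shift of indices, with $G_{I_0}(x')$ for some $x'\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Adding an adjacent row to a section adds at most one column. If a column is added, then the new row has a non-zero entry in it, so the new coordinate of a solution is determined by the old ones. It remains to iterate.

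(ii): We have $x_{n,n}=x+n(\gamma-\alpha)\in(a,b)$ for $0\le n\le s$. Moreover, $x_{0,-1}\le a$ and $x_{s,s+1}=x_{s+1,s+1}+\alpha>b$. Hence $l_0=0$ and $r_s=s$.

(iii): The integers $n$ such that $x-\alpha n\in U+\gamma\Z$ occur with gaps bounded uniformly in $x$. For irrational $\alpha/\gamma$ this follows from the minimality of the rotation and the compactness of $\R/\gamma\Z$. For rational $\alpha/\gamma$ the sequence $x-\alpha n$ runs periodically through $x+\Gamma$ modulo $\gamma$, and $x+\Gamma$ meets $U$. For each such $n$ we choose $m$ with $x'=x_{n,m}\in U$ and take $I'=I_0+n$.
\end{proof}

Part (ii) is the square block of \cite[Section 2]{BK}. The next statement extends \cite[Theorem 2.2]{BK}. To deal with zeros of $g$, we solve the system from both sides.

\begin{theorem}\label{crit}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $|g|$ is bounded away from zero on compact subsets of $(a,b)$;
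\item[(ii)] $(\alpha,\beta)$ is non-resonant and \eqref{cover} is satisfied.
\end{enumerate}
Let $U$ be a compact interval of positive length with $U+\Gamma=\R$. Suppose that there is a finite interval $I_0$ such that, for all $x\in U$, the rows in $I_0$ are clean and $G_{I_0}(x)$ is injective. Then $\cG(g;\alpha,\beta)$ is a frame.

In particular, if $\alpha\beta\notin\Q$, it suffices that one section be injective at one regular point.
\end{theorem}

\begin{proof}
By continuity, the matrices $G_{I_0}(x)$, $x\in U$, are uniformly bounded from below. Take $N$ from Lemma \ref{comb} (iii) and put $H=\lceil L/\alpha\rceil$. In case (ii) we discard a null set of $x$, so that $\sum_n|g(x_{n,k})|^2\ge\delta$ for all $k$, with a fixed $\delta>0$.

Fix $x$, a sequence $c\in\ell^2(\Z)$ and a column $m$. Let $n_0$ be the first row which meets column $m$, and put
$$W=[n_0-N,\,n_0+N],\qquad \mu=\max_{n\in W}|(G(x)c)_n|.$$
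We call a column $k$ \emph{controlled} if $|c_k|\le C\mu$, with $C$ independent of $x$, $c$ and $m$. The constant may increase from one step to the next, but the number of steps will be bounded in terms of $N$. We claim that column $m$ is controlled.

Lemma \ref{comb} (iii) gives intervals $I'\subset[n_0-N,n_0-1]$ and $I''\subset[n_0+1,n_0+N]$ whose sections are uniformly bounded from below. All columns of these two sections are therefore controlled. Put $n'=\max I'$ and $n''=\min I''$. Since $l_{n'}\le m\le r_{n''}$, it remains to control the columns in the gap
$$r_{n'}<k<l_{n''}.$$
There are at most $2N$ of them. A row which meets such a column lies strictly between $n'$ and $n''$. So it belongs to $W$ and meets only columns from $[l_{n'},r_{n''}]$.

For $k$ in the gap choose rows $n^+$ and $n^-$ such that
$$x_{n^+,k}\in[b-\gamma,\,b-\gamma+\alpha),\qquad x_{n^-,k}\in(a+\gamma-\alpha,\,a+\gamma].$$
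By \eqref{range}, these points lie in a fixed compact subset of $(a,b)$, and $r_{n^+}=l_{n^-}=k$. Suppose that $|g|$ is bounded from below by a fixed positive constant at both points. Then row $n^+$ shows that $k$ is controlled as soon as all columns in $[l_{n'},k-1]$ are. Likewise, row $n^-$ shows that $k$ is controlled as soon as all columns in $[k+1,r_{n''}]$ are. In case (i) we can thus cross the gap from left to right.

In case (ii) consider the numbers $-\alpha n+\gamma k-(t_i-t_j)$, where $|n|\le2N$, $(n,k)\ne(0,0)$ and $0\le i,j\le J$. They form a locally finite set, and by \eqref{nonres} none of them is zero. So their moduli are at least $2\eps$ for some $\eps>0$. Consequently, there is at most one pair $(n^*,k^*)$ with $n^*\in W$ and $\dist(x_{n^*,k^*},T)<\eps$. All other good entries in the rows from $W$ are uniformly bounded away from zero. Moving from the two ends of the gap, we control all of its columns except possibly $k^*$. If $k^*$ lies in the gap, then at most $H$ rows meet it, so one of them has an entry of modulus at least $\sqrt{\delta/H}$ in this column. All other columns met by that row are already controlled, and hence so is $k^*$. This proves the claim.

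Since $\gamma>\alpha$, different columns $m$ have different first rows $n_0$. Squaring and summing over $m$, we get $\|c\|_2^2\le C^2(2N+1)\|G(x)c\|_2^2$, and Theorem \ref{RS} applies.

For the last assertion, note that a section which is injective at a regular point stays injective, with clean rows, on a small interval $U$ around it. If $\alpha\beta\notin\Q$, then $\Gamma$ is dense and $U+\Gamma=\R$.
\end{proof}

\section{Vanishing kernels and non-vanishing determinants}

We start with Theorem \ref{main}. Until the end of its proof, $g$ is a piecewise analytic window and both \eqref{nonres} and \eqref{range} are assumed. Put
$$d=\min\{\dim K_I(x):\ x\text{ is regular},\ I\text{ is a finite interval}\}.$$
By Theorem \ref{crit}, we have to show that $d=0$. The first step is that all long sections have the same solutions as the whole matrix.

\begin{lemma}\label{stable}
There is $N\ge1$ such that for all regular $x$ and all $I$ with $|I|\ge N$ we have $\dim K_I(x)=d$, and the restriction map $K(x)\to K_I(x)$ is bijective.
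\end{lemma}

\begin{proof}
Let the minimum be attained for an interval $I_0$ at a regular point $\xi$. The rank is lower semicontinuous, so $\dim K_{I_0}(x')\le d$ for all $x'$ in an interval $U$ around $\xi$. Take $N$ from Lemma \ref{comb} (iii). If $x$ is regular and $|I|\ge N$, then $I$ has a subinterval $I'$ with $\dim K_{I'}(x)\le d$. Lemma \ref{comb} (i) and the definition of $d$ give $\dim K_I(x)=d$.

For every finite interval $\tilde I\supset I$ the restriction $K_{\tilde I}(x)\to K_I(x)$ is now an injective map between spaces of dimension $d$, so it is bijective. Thus each element of $K_I(x)$ has a unique extension to every larger section. These extensions agree with each other and define an element of $K(x)$.
\end{proof}

As a consequence, we can continue linear relations on $K(x)$ through a point at which $G(x)$ itself is not analytic.

\begin{lemma}\label{cont}
Let $\xi\in\R$ and $|I|\ge N$, and assume that the rows in $I$ are clean at $\xi$. Let $v(x)$ be a row vector, indexed by the columns of $G_I(\xi)$ and real-analytic near $\xi$. Then there is an open interval $V\ni\xi$ such that the property
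\begin{equation}\label{ann}
\sum_m v_m(x)c_m=0\quad\text{for all }c\in K(x)
\end{equation}
holds either for all regular $x\in V$ or for at most countably many of them.
\end{lemma}

\begin{proof}
Choose $V$ on which $G_I(x)$ has a fixed set of columns and both $G_I(x)$ and $v(x)$ are real-analytic. By Lemma \ref{stable}, the rank $\rho$ of $G_I(x)$ is the same at all regular $x\in V$, and at these points \eqref{ann} is equivalent to $v(x)$ annihilating $K_I(x)$. This happens if and only if $v(x)$ lies in the row space of $G_I(x)$, that is, if all minors of order $\rho+1$ of the matrix $G_I(x)$ with the extra row $v(x)$ vanish. These minors are real-analytic on $V$. So either all of them vanish identically, or their common zeros are isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the set
$$Z=\{x\text{ regular}:\ c_0=0\text{ for all }c\in K(x)\}.$$
By \eqref{nonres}, for every $\xi\in\R$ there is at most one pair $(n,m)$ with $\xi_{n,m}\in T$. In particular, at most one row is not clean at $\xi$.

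\smallskip
\emph{Step 1: either $Z$ contains all regular points, or it is at most countable.}
We first prove this alternative in a neighbourhood of an arbitrary point $\xi\in\R$.

Suppose that at $\xi$ some clean row $n$ meets column $0$. Then one of the intervals $[n-N,n]$, $[n,n+N]$ consists of clean rows, and the corresponding section contains column $0$. We apply Lemma \ref{cont} to this section and to the coordinate vector $v$ of column $0$.

Otherwise, column $0$ is met by exactly one row $n$, the one which is not clean. For $t=\xi_{n,0}\in(a,b)$ this means that $t-\alpha\le a$ and $t+\alpha\ge b$. Since $\gamma>\alpha$, we get the strict inequalities $t-\gamma<a$ and $t+\gamma>b$. So for $x$ near $\xi$ the $n$-th equation of the system $G(x)c=0$ is $g(x_{n,0})c_0=0$, with $x_{n,0}\in(a,b)$. Hence all regular points near $\xi$ belong to $Z$.

Thus $\R$ is the union of two sets: the points near which $Z$ contains all regular points, and the points near which $Z$ is at most countable. These sets are open and disjoint, so one of them is $\R$.

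\smallskip
\emph{Step 2: $Z$ is uncountable.}
Take $\xi=a$. The only pair with $\xi_{n,m}\in T$ is $(0,0)$, so the rows in $I=[1,N]$ are clean at $a$. Since $a-\alpha<a<a-\alpha+\gamma<b$, we have $l_1=1$. Therefore, for $x$ near $a$, the columns of $G_I(x)$ are $1,\dots,r_N$. The vector
$$v(x)=\{g(x+\gamma m)\}_{1\le m\le r_N}$$
is real-analytic near $a$, because $a+\gamma m\notin T$ for $m\ge1$. As $r_0\le r_N$, for $x$ near $a$ the equation given by row $0$ reads
\begin{equation}\label{rowzero}
g(x)c_0+\sum_{m=1}^{r_N}v_m(x)c_m=0,\qquad c\in K(x).
\end{equation}
To the left of $a$ we have $g(x)=0$, so \eqref{ann} holds there. By Lemma \ref{cont} it holds at all regular points near $a$, including those to the right of $a$. At these points $g(x)\ne0$, and \eqref{rowzero} gives $c_0=0$. So they belong to $Z$.

\smallskip
The two steps show that $Z$ contains all regular points. Let $x$ be regular, $c\in K(x)$ and $m\in\Z$. The point $x+\gamma m$ is regular and $\{c_{k+m}\}_{k\in\Z}\in K(x+\gamma m)$, whence $c_m=0$. Therefore $K(x)=\{0\}$, and $d=0$ by Lemma \ref{stable}. Theorem \ref{crit} completes the proof.
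\end{proof}

We now turn to Theorem \ref{sing}, where resonances are allowed. Here we show that the translates of $f$ satisfy no relation of the kind that a vanishing determinant would give.

\begin{lemma}\label{indep}
Let $f$ be as in Theorem \ref{sing}. Let $P\ne0$ be a polynomial in $u_1,\dots,u_k$ of degree at most one in each variable. Let $\lambda_1<\dots<\lambda_k$, and let $X$ be an interval of positive length with $X+\lambda_j\subset(a,b)$ for all $j$. Then $P(f(x+\lambda_1),\dots,f(x+\lambda_k))$ does not vanish identically on $X$.
\end{lemma}

\begin{proof}
Take a counterexample with the smallest $k$. Since $f$ is not constant, $k\ge2$. After a translation of $X$ we may assume that $\lambda_1=0$. Then $\lambda_k<L$, and by analyticity the relation holds on all of $(a,b-\lambda_k)$. Write
$$P=u_1P_1+R_1=u_kP_k+R_k,$$
where $P_j$ and $R_j$ do not involve $u_j$. By the minimality of $k$, the polynomials $P_1$ and $P_k$ are non-zero. For the same reason they do not vanish identically after we substitute the translates of $f$. This gives two identities between meromorphic functions:
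\begin{align}
f(z)&=-\frac{R_1}{P_1}\big(f(z+\lambda_2),\dots,f(z+\lambda_k)\big),\label{left}\\
f(z+\lambda_k)&=-\frac{R_k}{P_k}\big(f(z+\lambda_1),\dots,f(z+\lambda_{k-1})\big).\label{right}
\end{align}

Choose $[a',b']\subset(a,b)$ with $b'-a'>\lambda_k$, and $h>0$ such that $f$ is holomorphic in the rectangle $a'<{\rm Re}\,z<b'$, $|{\rm Im}\,z|<h$. The right-hand side of \eqref{left} is meromorphic for $a'-\lambda_2<{\rm Re}\,z<b'-\lambda_k$, $|{\rm Im}\,z|<h$, and it agrees with $f$ on the overlap of the two rectangles. So $f$ continues meromorphically when the left side of the rectangle is moved by $\lambda_2$. Similarly, \eqref{right} moves the right side by $\lambda_k-\lambda_{k-1}$. The identities persist and the height does not change. By iteration, $f$ is meromorphic in the strip $|{\rm Im}\,z|<h$, which contradicts condition (i).

Assume now condition (ii). The complement of a locally finite subset of $\Cm$ is connected, so \eqref{left} and \eqref{right} hold off such a set. If $(z_0,z_0+L)$ contains no essential singularity, then the right-hand side of \eqref{left} is meromorphic at $z_0$. If $(z_0-L,z_0)$ contains none, then the right-hand side of \eqref{right} is meromorphic at $z_0-\lambda_k$. In both cases $f$ is meromorphic at $z_0$, a contradiction.
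\end{proof}

\section{Rational densities}

If $\alpha\beta=\frac pq$ in lowest terms, then $\Gamma=\frac\gamma q\Z$, and Theorem \ref{crit} requires an interval $U$ of length at least $\gamma/q$. The idea of finding it by counting the zeros of a determinant is sketched in \cite[Section 4]{BK}. The result stated there, without proof, leaves out neighbourhoods of finitely many hyperbolas. We avoid this loss by using the following case of Gabrielov's finiteness theorem, see \cite[Theorem 3.14]{BM}.

\begin{theorem}[Gabrielov]\label{gab}
Let $D(x,y)$ be real-analytic in a neighbourhood of a compact box $X\times Y\subset\R\times\R^k$. Then the number of connected components of $\{x\in X: D(x,y)=0\}$ is bounded uniformly in $y\in Y$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sing}]
Here $T=\{a,b\}$, and assumption (i) of Theorem \ref{crit} holds. By compactness it is enough to find $Q$ for a neighbourhood of a given point $(\alpha_0,1/\gamma_0)\in\Omega$. All points of $\Omega$ with $\gamma\ge L$ give frames, so we may assume that $\gamma_0\le L$.

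Choose $\xi\in(a,a+\gamma_0)$ outside $T+\alpha_0\Z+\gamma_0\Z$, and let $s$ be the largest integer with $\xi+s(\gamma_0-\alpha_0)<b$. Take a small compact box $X\times Y$ centred at $(\xi,(\alpha_0,\gamma_0))$. In a neighbourhood of this box we have $0<\alpha<\gamma$, $a<x<a+\gamma$, and none of the points $x_{n,m}$, $0\le n,m\le s+1$, equals $a$ or $b$. Hence
$$D(x,\alpha,\gamma)=\det\{g(x_{n,m})\}_{0\le n,m\le s}$$
is real-analytic there. If $\gamma<L$, then by Lemma \ref{comb} (ii) it is the determinant of $G_{[0,s]}(x)$. The rows $0,\dots,s$ are clean, since in these rows $x_{n,m}<a$ for $m<0$ and $x_{n,m}>b$ for $m>s$. Let $\nu$ be the bound from Theorem \ref{gab}, and put
$$Q=\max\big(s,\ (2\nu+2)L/|X|\big).$$

Let $(\alpha,\gamma)\in Y$ with $\gamma<L$, and assume that $\alpha\beta$ is irrational or has reduced denominator $q>Q$. Then the numbers $-\alpha n+\gamma m$, $0\le n,m\le s$, are distinct. As a polynomial in the good entries, the determinant has degree at most one in each of them. It is non-zero because it contains the product of the diagonal entries. By Lemma \ref{indep}, the function $D(\cdot,\alpha,\gamma)$ does not vanish identically on $X$. So its zeros in $X$ are isolated, and there are at most $\nu$ of them. Hence $X$ contains a compact interval $U$ of length $|X|/(2\nu+2)$ without zeros. By the choice of $Q$ we have $U+\Gamma=\R$, and Theorem \ref{crit} applies.
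\end{proof}

For small denominators we use the Zibulski--Zeevi criterion \cite{ZZ}. We include the short derivation of the form that we need.

\begin{lemma}\label{ZZ}
Let $g$ be continuous and compactly supported, and let $\alpha\beta=\frac pq$. The system $\cG(g;\alpha,\beta)$ is not a frame if and only if there are $x\in\R$, $z\in\Cm$ with $|z|=1$, and a non-zero sequence $c$ such that $G(x)c=0$ and $c_{m+p}=zc_m$ for all $m$.
\end{lemma}

\begin{proof}
We have $x_{n+q,m+p}=x_{n,m}$. So the Fourier transform turns $G(x)$ into the operator of multiplication by the $q\times p$ matrix
$$\Phi(x,z)=\Big\{\sum_{k\in\Z}g(x_{n,m+kp})z^k\Big\}_{0\le n<q,\ 0\le m<p},\qquad|z|=1.$$
The best lower bound for $G(x)$ is the minimum over $z$ of the smallest singular value of $\Phi(x,z)$. This bound is a continuous $\gamma$-periodic function of $x$. By Theorem \ref{RS}, the frame property fails exactly when some $\Phi(x,z)$ has a non-trivial kernel. Vectors in this kernel, extended by the rule $c_{m+p}=zc_m$, are precisely the solutions described in the lemma.
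\end{proof}

\begin{remark}\label{example}
Let $g(x)=\exp(\frac1{x^4-1})\chi_{(-1,1)}(x)$ be the main example of \cite{BK}. Define $\gamma\in(\frac12,1)$ by $\gamma^4=\frac{\log2}{1+\log2}$, so that $g(0)=2g(\gamma)$, and put $\alpha=\gamma/2$. The sequence $c_m=(-1)^m$ solves $G(0)c=0$. Indeed, the even rows give $\pm(g(0)-2g(\gamma))$, and the odd rows give zero because $g$ is even. Hence $\cG(g;\alpha,1/\gamma)$ is not a frame, and the exceptions in Theorem \ref{sing} cannot be omitted.
\end{remark}

It remains to prove Theorem \ref{full}. Let $g$ be as in that theorem, and put
$$\mathcal P=\{y=(x,\alpha,\gamma)\in\R^3:\ 0<\alpha<\gamma<L,\ a<x\le a+\gamma\}.$$
For $y\in\mathcal P$ let $s=s(y)$ be the number from Lemma \ref{comb} (ii), and define
\begin{equation}\label{Delta}
\Delta(y,\tau)=\det\big\{g(x_{n,m})e^{2\tau\alpha\gamma nm}\big\}_{0\le n,m\le s}.
\end{equation}
We have
$$x_{n,m}^2=(x-\alpha n)^2+(2x\gamma m+\gamma^2m^2)-2\alpha\gamma nm.$$
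So the section $G_{[0,s]}(x)$ for the window $g_{\tau,\sigma}$ differs from the matrix in \eqref{Delta} only by non-zero row and column factors. In particular, it is injective if and only if $\Delta(y,\tau)\ne0$.

\begin{lemma}\label{sard}
Let $\Pi\subset\R^3$ be an affine plane. For almost every $\tau\in\Cm$ the set $\{y\in\Pi\cap\mathcal P:\ \Delta(y,\tau)=0\}$ is at most countable.
\end{lemma}

\begin{proof}
The determinant \eqref{Delta} is a polynomial in $e^{2\tau\alpha\gamma}$, and a permutation $\pi$ contributes to the degree $\sum n\pi(n)$. This is strictly less than $\sum n^2$ unless $\pi$ is the identity. The leading coefficient is therefore $\prod g(x_{n,n})$. It is non-zero when all $x_{n,n}$ lie in $(a,b)$, and then the determinant does not vanish identically in $\tau$.

By the \emph{type} of $y\in\mathcal P$ we mean the number $s(y)$ together with the position of each $x_{n,m}$, $0\le n,m\le s$. A position is either a node or a component of $\R\setminus T$. There are countably many types, so we may fix one. Let $Y$ be the set of all $y\in\Pi$ with $\alpha,\gamma>0$ for which the points $x_{n,m}$, $0\le n,m\le s$, have the prescribed positions. It is given by finitely many linear equations and strict linear inequalities, so it is an open subset of an affine space of dimension at most two. With $s$ fixed, formula \eqref{Delta} defines a smooth function $\Delta$ on $Y\times\Cm$. For every $y\in Y$ it is entire in $\tau$ and not identically zero.

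Each zero of $\Delta$ thus belongs to one of the sets
$$\{(y,\tau)\in Y\times\Cm:\ \partial_\tau^j\Delta=0,\ \partial_\tau^{j+1}\Delta\ne0\},\qquad j=0,1,2,\dots$$
By the implicit function theorem, these sets are covered by countably many graphs $\tau=\varphi_i(y)$, where each $\varphi_i$ is a smooth map from an open subset of $Y$ to $\Cm=\R^2$. By Sard's theorem, almost every $\tau$ is a regular value of all the maps $\varphi_i$. For such $\tau$ each set $\varphi_i^{-1}(\tau)$ is discrete if $\dim Y=2$ and empty otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Each $g_{\tau,\sigma}$ is a continuous piecewise analytic window with nodes $T$ and without zeros in $(a,b)$. By \eqref{omega} we have $\cF(g_{\tau,\sigma})\subset\Omega$. The points of $\Omega$ with $\gamma\ge L$ belong to the frame set, and by Theorem \ref{main} so do the non-resonant ones. It remains to consider pairs which satisfy \eqref{range} and violate \eqref{nonres}. For such a pair, all triples $(x,\alpha,\gamma)$ lie in one of the countably many planes
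$$q\alpha=p\gamma\quad(0<p<q),\qquad\qquad n\alpha+m\gamma=t_i-t_j\quad\big(i\ne j,\ (n,m)\ne(0,0)\big).$$
Fix $\tau$ for which the conclusion of Lemma \ref{sard} holds for all these planes. Almost every $\tau$ has this property. Let $\mathcal E$ be the set of zeros of $\Delta(\cdot,\tau)$ in the intersection of $\mathcal P$ with their union. It is at most countable.

Suppose first that $\alpha\beta\notin\Q$. Then we can choose a regular $x\in(a,a+\gamma]$ with $(x,\alpha,\gamma)\notin\mathcal E$. The section $G_{[0,s]}(x)$ for $g_{\tau,\sigma}$ is injective, and Theorem \ref{crit} gives a frame for every $\sigma$.

Suppose now that $\alpha\beta=\frac pq$ in lowest terms and that $\cG(g_{\tau,\sigma};\alpha,\beta)$ is not a frame. Take $x$, $z$ and $c$ from Lemma \ref{ZZ}, applied to $g_{\tau,\sigma}$. After a shift of the columns we may assume that $y=(x,\alpha,\gamma)\in\mathcal P$. Denote by $K_y$ the space $K(x)$ for the window $g_{\tau,0}$ and the parameters $\alpha,\gamma$. It does not depend on $\sigma$. The non-zero sequence $c'_m=e^{\sigma\gamma m}c_m$ satisfies
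$$c'\in K_y,\qquad c'_{m+p}=ze^{\sigma\gamma p}c'_m.$$
All good entries for $g_{\tau,0}$ are non-zero, whether or not $x$ is regular. So by Lemma \ref{comb} (i) the space $K_y$ embeds into the kernel of $G_{[0,s]}(x)$. It follows that $K_y$ is finite-dimensional and that $y\in\mathcal E$.

Eigenvectors of the shift by $p$ with different eigenvalues are linearly independent. Hence, for a fixed $y$, the eigenvalue $ze^{\sigma\gamma p}$ can take at most $\dim K_y$ values. Its modulus determines $\sigma$. So each $y\in\mathcal E$ accounts for finitely many $\sigma$, and we let $S_\tau$ be the union of these finite sets.
\end{proof}

\begin{remark}
Corollary \ref{spline} does not decide which points of the excluded curves belong to $\cF(B_k)$, so the full frame set problem for B-splines remains open. Theorem \ref{full} does not single out a specific pair $(\tau,\sigma)$, and the windows that it provides are in general complex-valued.
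\end{remark}

\end{document}
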